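\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Condition}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Global Minimizers and Efficiency of Penalized Empirical Likelihood with High-Dimensional Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the doubly penalized empirical likelihood of Chang, Tang and Wu (2018) for an $s$-sparse $p$-dimensional parameter defined by $r$ estimating equations. Existing theory provides one consistent local minimizer when $s$ is a small power of the sample size $n$. We determine the set of all global minimizers. For signals of fixed size, each of them has the correct support as soon as $s\log(np)+\log r=o(n)$, and no method can enlarge this range when $p\ge n^2$. Under a stronger growth condition, each of them attains the minimax rate in the $L_\infty$-norm. The Lagrange multiplier vanishes at these minimizers, so a bias correction built on the selected equations is not available. We construct a different correction and prove its asymptotic normality. We then answer the efficiency question left open by Chang, Tang and Wu. Let $B_n$ bound the $L_1$-norm of the standardized optimal combination of the equations. Over a class of twice differentiable models, the oracle semiparametric efficiency bound can be attained if and only if $s^2\min(s,\log r)+B_n^2s(s+\log r)=o(n)$.
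\end{abstract}

\begin{quote}
\noindent{\sl Keywords}: Empirical likelihood; Estimating equations; Minimax lower bound; Semiparametric efficiency; Support recovery.

\noindent{\sl MSC2020 subject classifications}: Primary 62G20; secondary 62C20, 62F12.
\end{quote}

\section{Introduction}\label{s1}

Many statistical models specify no more than a set of unbiased estimating equations (Hansen, 1982). Empirical likelihood (EL) turns such equations into a likelihood (Owen, 2001). When the number $r$ of equations and the dimension $p$ of the parameter are fixed, its maximizer attains the semiparametric efficiency bound (Chamberlain, 1987; Qin and Lawless, 1994). This theory survives a slow growth of $p$ and $r$ with the sample size $n$ (Leng and Tang, 2012), but it breaks down once $r$ is comparable with $n$.

Chang, Tang and Wu (2018) proposed to penalize both the parameter and the Lagrange multiplier. For a parameter with $s$ nonzero components, their Theorem 1 gives a local minimizer that is sparse and consistent. Their Theorem 2 states that it is asymptotically normal after a bias correction. Both $p$ and $r$ may grow exponentially. Whether the nonzero components can be estimated efficiently was left open.

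The method has since been developed for confidence regions (Chang, Chen, Tang and Wu, 2021), invalid moments (Chang, Shi and Zhang, 2023), posterior sampling with fixed $p$ (Chang, Tang and Zhu, 2024) and dependent data (Chang, Hu, Shi and Zhang, 2025). When $p$ is large, this theory concerns a minimizer over a neighborhood defined through the unknown support. It relies on eigenvalue conditions for the covariance of the estimating functions, and on a bound $\ell_n$ for the number of equations that are active near the truth. With $\ell_n\ge s$, the original consistency theorem needs $s^9=o(n)$, and the 2025 version needs $s^6\log r=o(n)$; see Section \ref{s22}.

Other methods also handle exponentially many equations. Shi (2016) relaxes the constraints of EL for fixed $p$. Belloni, Chernozhukov, Chetverikov, Hansen and Kato (2018) obtain rates for an estimator of Dantzig selector type, and debias it with estimated optimal weights. Caner and Kock (2018) debias a penalized estimator in linear models under $s^4\log^2r=o(n)$. The last two papers need no minimal signal strength, so their inference results and ours are not nested. As far as we know, the range of dimensions in which efficient estimation is possible has not been determined.

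We first show that the penalized EL criterion is flat near the truth, and use this to identify all of its global minimizers (Theorem \ref{tm1}). Neither $\ell_n$ nor any eigenvalue condition on the covariance is needed, and second moments replace moments of order above four. The range for support recovery, the rate of convergence and the required signal strength are optimal (Proposition \ref{pn3}). Flatness also implies that the minimizers have no common limit law and that they select no estimating equation. We therefore give a new correction, which is asymptotically normal and, with suitable tuning, efficient (Theorem \ref{tm2}). Finally we prove a necessary and sufficient condition on the dimensions for efficient estimation (Theorem \ref{tm3}).

Several ingredients are borrowed. Bounding EL from below with a single equation is due to Chang, Tang and Wu (2013). Global minimizers under concave penalties were analyzed for least squares by Zhang and Zhang (2012). Our correction combines a projection in the manner of Chang, Chen, Tang and Wu (2021), variance minimization as in Javanmard and Montanari (2014), and sample splitting as in Belloni, Chen, Chernozhukov and Hansen (2012) and Chernozhukov et al.\ (2018). The proofs use the truncation idea of Mendelson (2015) and estimation by pairwise tests (Birg\'e, 2006). Two of the lower bounds adapt the bump constructions of Nemirovski (2000) and Koltchinskii and Zhilova (2021), who found the threshold $s\asymp n^{1/2}$ for twice differentiable functionals of a Gaussian mean.

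Section \ref{s2} treats the minimizers of the penalized EL. Section \ref{s3} presents the correction and the efficiency results. Section \ref{s4} discusses their scope, and Section \ref{s5} contains the proofs. The lemmas are proved in the Supplementary Material at the end.

\section{Penalized empirical likelihood and its global minimizers}\label{s2}

\subsection{An overview of the doubly penalized criterion}

We write $|\cdot|_q$ for the $L_q$-norm of a vector, $\|\cdot\|_\infty$ for the largest $L_1$-norm of the rows of a matrix, and $e_j$ for the $j$th unit vector. The abbreviation w.p.a.1 stands for ``with probability approaching one''.

Let $X_1,\ldots,X_n$ be independent and identically distributed, and let $\E_n$ denote the sample average. The estimating function is $g(\theta)=g(X;\theta)\in\R^r$, with components $g_j(\theta)$. Put $\bar g(\theta)=\E_ng(\theta)$ and $\mu(\theta)=\E g(\theta)$. The truth $\theta_0$ satisfies $\mu(\theta_0)=0$. Its support is $\cS$, and
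\[
s=|\cS|,\qquad d_n=\min_{k\in\cS}|\theta_{0,k}|,\qquad \aleph_n=(n^{-1}\log r)^{1/2}.
\]
Everything that is not called a constant may depend on $n$. The parameter space is $\Theta=[-R,R]^p$ for a constant $R\ge4$, and $|\theta_0|_\infty\le R/2$. We assume $1\le s\le n$ and $r\ge\log n$. The latter can be arranged by appending zero functions to $g$.

Given an open interval $\mathcal V\subset(-1,\infty)$ containing zero, let $\wh\Lambda_n(\theta)$ be the set of $\lambda\in\R^r$ with $\lambda^\T g(X_i;\theta)\in\mathcal V$ for all $i$. The criterion of Chang, Tang and Wu (2018) is $S_n$, where
\begin{equation}\label{eq:crit}
\begin{split}
f(\lambda;\theta)&=\E_n\log\{1+\lambda^\T g(\theta)\}-\sum_{j=1}^rP_{2,\nu}(|\lambda_j|),\\
L_n(\theta)&=\sup_{\lambda\in\wh\Lambda_n(\theta)}f(\lambda;\theta),\qquad
S_n(\theta)=L_n(\theta)+\sum_{k=1}^pP_{1,\pi}(|\theta_k|).
\end{split}
\end{equation}
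Here $\pi,\nu>0$ are tuning parameters. Throughout, both penalties vanish at zero and, for some constants $c_1,c_2,c_3>0$,
\begin{gather}
c_1\pi^2\min\{t/(c_2\pi),1\}\le P_{1,\pi}(t)\le c_1\pi^2\quad(t\ge0),\label{eq:P1}\\
P_{2,\nu}(t)\ge\nu t\quad(t\ge0),\qquad P_{2,\nu}(t)\le\nu t+c_3t^2\quad(0\le t\le1/c_3).\label{eq:P2}
\end{gather}
The SCAD penalty (Fan and Li, 2001), the MCP (Zhang, 2010) and the capped $L_1$ penalty satisfy (\ref{eq:P1}). These asymptotically unbiased penalties are the ones for which the earlier papers give explicit rates. After rescaling $\nu$, (\ref{eq:P2}) holds for the multiplier penalties in those papers, which are convex with a bounded second derivative near zero.

Our starting point is a deterministic description of $L_n$.

\begin{proposition}\label{pn1}
Let $m_2(\theta)=1\vee\max_j\E_ng_j^2(\theta)$ and $m_\infty(\theta)=1\vee\max_{i,j}|g_j(X_i;\theta)|$. Then $L_n(\theta)\ge0$, and the following statements hold.

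{\rm(i)} If $|\bar g(\theta)|_\infty\le\nu$, then $L_n(\theta)=0$ and $\lambda=0$ is the only maximizer of $f(\cdot\,;\theta)$.

{\rm(ii)} For a constant $C$ depending only on $c_3$ and $\mathcal V$,
\[
|\bar g(\theta)|_\infty\le\nu+C\{m_2(\theta)L_n(\theta)\}^{1/2}+Cm_\infty(\theta)L_n(\theta).
\]
\end{proposition}

Thus $L_n$ vanishes exactly where $|\bar g(\theta)|_\infty\le\nu$. We shall need no other information about the multiplier, which is why $\ell_n$ plays no role.

\subsection{Global minimizers for a sparse model parameter}\label{s22}

Define the nested sets
\[
\Theta_\cS=\{\theta\in\Theta:\theta_{\cS^c}=0\},\qquad
\Theta^{(s)}=\{\theta\in\Theta:|\mathrm{supp}(\theta)|\le s\},
\]
\[
\Theta_\pi=\Big\{\theta\in\Theta:\sum_{k=1}^pP_{1,\pi}(|\theta_k|)\le c_1s\pi^2\Big\}.
\]

\begin{as}\label{c1}
There are constants $K_1>0$ and $\beta\ge1$ such that $|\mu(\theta)|_\infty\ge K_1|\theta-\theta_0|_\infty^\beta$ for all $\theta\in\Theta^{(s)}$.
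\end{as}

Chang, Tang and Wu (2018) impose such a condition on $\Theta_\cS$. A statement about global minimizers must also exclude sparse roots of $\mu$ with other supports. Proposition \ref{pn2} gives a local statement under their weaker assumption.

\begin{as}\label{c2}
We have $\max_j(\E_n+\E)g_j^2(\theta_0)=O_p(1)$. For some constant $\gamma\ge2$ and some $\varrho_n\ge1$,
\[
\sup_{\theta\in\Theta_\pi}\max_j\big[\{\E_n|g_j(\theta)|^\gamma\}^{2/\gamma}+\E g_j^2(\theta)\big]=O_p(\varrho_n).
\]
\end{as}

\begin{as}\label{c3}
For some $1\le\omega_n\le n$,
\[
\sup_{\theta,\theta'}\max_j\frac{(\E_n+\E)\{g_j(\theta)-g_j(\theta')\}^2}{|\theta-\theta'|_2^2}=O_p(\omega_n),
\]
where $\theta$ and $\theta'$ range over distinct points of $\Theta$ that differ in at most $2s$ coordinates.
\end{as}

Condition \ref{c3} does not require differentiability. If the partial derivatives have uniformly bounded sample and population second moments, it holds with $\omega_n=s$. Often $\omega_n=1$. This is so for $g=X-\theta$. It is also so for $g=Z(Y-W^\T\theta)$ when $Z$ has bounded coordinates and the largest $2s$-sparse eigenvalue of $(\E_n+\E)WW^\T$ is $O_p(1)$.

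We choose $\nu$ so that
\begin{equation}\label{eq:nu}
\aleph_n\le\nu\to0,\qquad\PP\{|\bar g(\theta_0)|_\infty\le\nu\}\to1.
\end{equation}
By Lemma \ref{la1} in Section \ref{s5}, the probability tends to one whenever $\aleph_n=o(\nu)$. If the first maximum in Condition \ref{c2} is at most a constant $K$ w.p.a.1, then $\nu=(K+2)\aleph_n$ suffices. Put
\begin{align*}
b_n&=\pi\{s(\omega_n+\varrho_n)\}^{1/2}+s\pi^2\varrho_n^{1/2}n^{1/\gamma},&
\epsilon_n^2&=n^{-1}\varrho_n\{s\log(np)+\log r\},\\
\bar\zeta_n^2&=n^{-1}s\omega_n\{s\log(ep)+\log r\},&
\zeta_n^2&=n^{-1}s\omega_n(s+\log r).
\end{align*}
The set $\wh\Theta_n=\{\theta\in\Theta:S_n(\theta)\le S_n(\theta_0)\}$ contains every global minimizer of $S_n$.

\begin{theorem}\label{tm1}
Assume Conditions {\rm\ref{c1}--\ref{c3}}, {\rm(\ref{eq:nu})} and $b_n\to0$. Let $\delta_n=(\nu+b_n)^{1/\beta}$ if $\bar\zeta_n=o(\nu^{1-1/\beta})$, and let $\delta_n=(\nu+b_n+\epsilon_n)^{1/\beta}$ otherwise.

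{\rm(i)} We have $\sup_{\theta\in\wh\Theta_n}|\theta-\theta_0|_\infty=O_p(\delta_n)$.

{\rm(ii)} If $\delta_n=o(d_n)$, then w.p.a.1 the set of global minimizers of $S_n$ is
\begin{equation}\label{eq:flat}
\wh\Theta_n=\{\theta\in\Theta_\cS:|\bar g(\theta)|_\infty\le\nu\}.
\end{equation}
Each of its points has the same support and signs as $\theta_0$, and has Lagrange multiplier zero.

{\rm(iii)} If $\delta_n=o(d_n)$ and $\zeta_n=o(\nu^{1-1/\beta})$, then $\sup_{\theta\in\wh\Theta_n}|\theta-\theta_0|_\infty=O_p(\nu^{1/\beta})$.
\end{theorem}

The theorem puts no lower bound on $\pi$, so $b_n$ can always be made negligible. If $\varrho_n=1$ and $d_n$ is bounded away from zero, the support is recovered whenever
\begin{equation}\label{eq:range}
s\log(np)+\log r=o(n).
\end{equation}
If $\beta=\omega_n=1$, $\nu\asymp\aleph_n$ and $s\{s\log(ep)+\log r\}=o(n)$, then every global minimizer has error $O_p(\aleph_n)$ without any assumption on $d_n$. In that case $\aleph_n=o(d_n)$ suffices for support recovery.

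For local minimizers, the dimension $p$ and the global part of Condition \ref{c1} disappear.

\begin{proposition}\label{pn2}
Let $q_n>0$, and restrict both the minimization and $\wh\Theta_n$ to $\{\theta\in\Theta:|\theta_{\cS^c}|_1\le q_n\}$. Then Theorem {\rm\ref{tm1}} holds with Condition {\rm\ref{c1}} imposed only on $\Theta_\cS$, with $p$ replaced by $1$ in $\epsilon_n$ and $\bar\zeta_n$, and with $b_n$ replaced by $b_n+\omega_n^{1/2}q_n$. In particular, under part {\rm(ii)} the points of {\rm(\ref{eq:flat})} are w.p.a.1 local minimizers of $S_n$ on $\Theta$.
\end{proposition}

To compare with earlier results, take $\beta=1$, a SCAD or MCP penalty, signals of fixed size and $\ell_n\ge s$. Let the moments of the estimating functions and of their partial derivatives be bounded.

Theorem 1 of Chang, Tang and Wu (2018) then requires $\log r=o(n^{1/3})$, $\ell_nn^{-1/2}=o(\nu)$, $\ell_n^{3/2}\nu=o(\pi)$ and $s^3\ell_n\pi^2=o(1)$. These force $s^9=o(n)$, and the resulting rate $s^{1/2}\pi$ is of larger order than $s^3n^{-1/2}$. The authors remark that further conditions give the rate $\nu$, which in their setting is of larger order than $sn^{-1/2}$. Theorem 1 of Chang, Hu, Shi and Zhang (2025) requires $\ell_n\aleph_n=o(\pi)$ and $s^3\ell_n\pi^2=o(1)$. Hence it needs $s^6\log r=o(n)$, and its rate is of larger order than $s^{3/2}\aleph_n$.

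In this setting we may take $\varrho_n=1$ and $\omega_n=s$. Proposition \ref{pn2} gives sparsity and consistency when $s\log n+\log r=o(n)$. When $s^2(s+\log r)=o(n)$, it gives the rate $\nu$ for every $\nu$ satisfying (\ref{eq:nu}), with no factor of $s$.

The next result shows that the range (\ref{eq:range}), the rate $\aleph_n^{1/\beta}$ and the corresponding signal strength cannot be improved. A family of models is said to satisfy a condition if every sequence of its members, one for each $n$, does so.

\begin{proposition}\label{pn3}
Consider either of the following settings:

{\rm(i)} $\beta=1$, $d_n=1$, $p\ge n^2$ and $s\log p+\log r\ge cn$ for a constant $c>0$;

{\rm(ii)} $\beta\ge1$, $p=r\ge2s$, $\log r\le n$, and a suitable $d_n\asymp\aleph_n^{1/\beta}$.

\noindent There are an estimating function and a family of distributions satisfying Conditions {\rm\ref{c1}--\ref{c3}} with $\gamma=2$ and $\varrho_n=\omega_n=1$, over which every estimator of $\cS$ has maximal error probability at least $1/2-o(1)$. The same bound holds for the maximal probability that $|\wh\theta-\theta_0|_\infty\ge d_n/2$, for every estimator $\wh\theta$.
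\end{proposition}

\section{A new correction and its efficiency}\label{s3}

Theorem \ref{tm1}(ii) has two consequences for distribution theory. First, suppose that $\omega_n=1$ and $\aleph_n=o(\nu)$. Then w.p.a.1 the set (\ref{eq:flat}) contains $\theta_0+te_k$ for all $k\in\cS$ and $|t|\le(\nu\aleph_n)^{1/2}$. This interval is much longer than $n^{-1/2}$, so the minimizers cannot share a root-$n$ limit law.

Second, the bias correction and the normalizing matrix in Theorem 2 of Chang, Tang and Wu (2018) are computed from the equations whose multipliers are nonzero. Under Theorem \ref{tm1}(ii), or its local version, there are w.p.a.1 no such equations. Their matrix is then zero and their correction is undefined. A different construction is needed.

Let $\beta=1$. We estimate $\alpha^\T\theta_0$ for a nonrandom $\alpha$ with $\alpha_\cS\ne0$. Split the sample into parts $I_1,I_2,I_3$ whose sizes differ by at most one. Write $\E_{(l)}$ for the average over $I_l$, and put $\bar g_{(l)}=\E_{(l)}g$ and $\wh G_l(\theta)=\nabla\bar g_{(l)}(\theta)$. Fix a tuning parameter $\tau\in(0,1]$.

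\begin{enumerate}
\item Let $\check\theta$ be any global minimizer of (\ref{eq:crit}) computed from $I_1$. Fix the coordinates outside its support at zero, and delete them from $\theta$, from $\alpha$ and from all derivatives.
\item Let $\wh A$ minimize $\|A\|_\infty$ subject to $A\wh G_1(\check\theta)=I$. Let $\wt\theta$ be the limit of the iteration $\theta\mapsto\theta-\wh A\bar g_{(2)}(\theta)$ started at $\check\theta$. It maximizes the EL of the just-identified equations $\wh Ag$ on $I_2$.
\item Let $\wh a\in\R^r$ minimize $\E_{(2)}\{a^\T g(\wt\theta)\}^2+\tau^2|a|_1^2$ subject to $\wh G_2(\wt\theta)^\T a=\alpha$.
\item Put $T_3=\alpha^\T\wt\theta-\wh a^\T\bar g_{(3)}(\wt\theta)$ and $\wh\sigma_3^2=\E_{(3)}\{\wh a^\T g(\wt\theta)\}^2$.
\end{enumerate}
If a step is undefined, the output is zero. Permuting the parts cyclically gives $(T_l,\wh\sigma_l^2)$ for $l=1,2,3$. The corrected estimator and its variance estimator are
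\[
\wh T=\sum_{l=1}^3\frac{|I_l|}{n}T_l,\qquad\wh\sigma^2=\sum_{l=1}^3\frac{|I_l|}{n}\wh\sigma_l^2.
\]

From now on we identify $\Theta_\cS$ with $[-R,R]^s$ and $\alpha$ with $\alpha_\cS$, and derivatives refer to $\theta_\cS$. Define
\[
G=\E\nabla g(\theta_0),\quad V=\E\{g(\theta_0)g(\theta_0)^\T\},\quad
\|a\|_V^2=a^\T Va,\quad\|a\|_\tau^2=\|a\|_V^2+\tau^2|a|_1^2.
\]
Over $\{a:G^\T a=\alpha\}$, let $a_\tau$ minimize $\|a\|_\tau$, and let $a_*$ be a minimizer of $\|a\|_V$ with smallest $L_1$-norm. Put
\[
v_\tau=\|a_\tau\|_\tau,\qquad\sigma_\tau=\|a_\tau\|_V,\qquad\sigma_*=\|a_*\|_V.
\]
If $V$ is invertible, then $\sigma_*^2=\alpha^\T(G^\T V^{-1}G)^{-1}\alpha$. This is the efficiency bound for an oracle who knows $\cS$ and uses all $r$ equations. We also allow singular $V$. Two further conditions are needed.

\begin{as}\label{c4}
Each $g_j(X;\cdot)$ is twice continuously differentiable on $\Theta_\cS$ and, for some $\varpi_n\ge0$,
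\[
\sup_{\theta\in\Theta_\cS}\max_j\sup_{|u|_2=1}\E_n|u^\T\nabla^2g_j(\theta)u|=O_p(\varpi_n).
\]
\end{as}

\begin{as}\label{c5}
For some positive $t_n=o(\tau/\aleph_n)$,
\[
\sup_{\|a\|_\tau\le1}\E\big[\{a^\T g(\theta_0)\}^2I\{|a^\T g(\theta_0)|>t_n\}\big]\to0.
\]
\end{as}

Entrywise bounds on the second derivatives give $\varpi_n=s$, and affine estimating functions have $\varpi_n=0$. Condition \ref{c5} is of Lindeberg type. By Markov's inequality it holds if $\max_j\E g_j^4(\theta_0)=O(1)$ and $\aleph_n=o(\tau^3)$. It also holds if $\aleph_n=o(\tau)$ and, for a constant $K_2$,
\begin{equation}\label{eq:L4}
\E\{a^\T g(\theta_0)\}^4\le K_2\|a\|_V^4\quad\text{for all }a\in\R^r.
\end{equation}

\begin{theorem}\label{tm2}
Assume the conditions of Theorem {\rm\ref{tm1}(ii)} with $\beta=1$ and $\aleph_n=o(\nu)$, and Conditions {\rm\ref{c4}} and {\rm\ref{c5}}. If $s\varpi_n\nu\to0$ and $\eta_n:=\zeta_n+s\varpi_nn^{-1/2}=o(\tau)$, then
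\begin{equation}\label{eq:exp}
n^{1/2}(\wh T-\alpha^\T\theta_0)=-n^{1/2}a_\tau^\T\bar g(\theta_0)+o_p(v_\tau),\qquad\wh\sigma=\sigma_\tau+o_p(v_\tau).
\end{equation}

{\rm(i)} If $v_\tau=O(\sigma_\tau)$, then $n^{1/2}(\wh T-\alpha^\T\theta_0)/\wh\sigma\xrightarrow{d}N(0,1)$.

{\rm(ii)} If $\sigma_*/v_\tau\to1$, and in particular if $\tau|a_*|_1=o(\sigma_*)$, then $\wh\sigma/\sigma_*\to1$ in probability and
\begin{equation}\label{eq:eff}
n^{1/2}(\wh T-\alpha^\T\theta_0)/\sigma_*\xrightarrow{d}N(0,1).
\end{equation}
\end{theorem}

Part (i) needs no sparsity of $a_*$ and no rank condition on submatrices of $G$. Indeed, Condition \ref{c1} gives $G$ a left inverse with bounded $\|\cdot\|_\infty$-norm (Lemma \ref{la3}), so $v_\tau=O(|\alpha|_1)$. Hence part (i) applies with $\tau=1$ whenever $|\alpha|_1$ is bounded and $\sigma_*$ is bounded away from zero. Under entrywise derivative bounds, that is $\omega_n=\varpi_n=s$, its growth conditions reduce to $s^4\log r=o(n)$. In the setting compared in Section \ref{s22}, the conditions of Theorem 2 of Chang, Tang and Wu (2018) force $s^{11}\log r=o(n)$.

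Part (ii) is governed by $|a_*|_1/\sigma_*$. If $a_*$ has $k$ nonzero entries and the eigenvalues of $V$ are bounded away from zero, this ratio is $O(k^{1/2})$. We now determine how large it and the dimensions may be.

Fix sequences $s,p,r$ and $B_n\ge1$. Call a sequence of models and targets \emph{admissible} if
\begin{itemize}
\item Conditions \ref{c1}--\ref{c4} hold with $\gamma=2$, $\pi=n^{-1}$ and $\beta=\varrho_n=\omega_n=\varpi_n=1$;
\item (\ref{eq:L4}) holds, and $d_n$ is bounded away from zero;
\item $\sigma_*>0$ and $|a_*|_1=O(B_n\sigma_*)$.
\end{itemize}
An estimator may depend on the data, $g$, $\alpha$, $s$ and $B_n$. We call it \emph{efficient} if it satisfies (\ref{eq:eff}) along every admissible sequence.

\begin{theorem}\label{tm3}
Let $s\le p$, $2s\le r$ and $s\log(np)=o(n)$. An efficient estimator exists if and only if
\begin{equation}\label{eq:iff}
s^2\min(s,\log r)+B_n^2s(s+\log r)=o(n).
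\end{equation}
Condition {\rm(\ref{eq:iff})} remains necessary when $\cS$ is known and the target is a single coordinate. If {\rm(\ref{eq:iff})} holds and $s^2\log r=o(n)$, then $\wh T$ is efficient for suitable $\pi$, $\nu$ and $\tau$.
\end{theorem}

When $\log r=o(n^{1/3})$, as in Chang, Tang and Wu (2018), (\ref{eq:iff}) implies $s^2\log r=o(n)$. In that range $\wh T$ is therefore efficient whenever any estimator is. In the remaining range, the proof adds one refinement to Step 1. For bounded $s$, the criterion is simply $B_n^2\log r=o(n)$.

The proof of necessity exhibits three separate obstacles. If $s^2\min(s,\log r)\gtrsim n$, distant approximate roots cannot be told apart. If $B_n^2s\log r\gtrsim n$, an informative equation can be hidden among uninformative ones. If $B_n^2s^2\gtrsim n$, curvature in the nuisance coordinates causes a bias that cannot be removed.

\section{Discussion}\label{s4}

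Under (\ref{eq:P1})--(\ref{eq:nu}), the doubly penalized EL selects the parameters on an optimal range of dimensions, but it does not select equations. Choosing among the equations is a separate problem, which Step 3 solves by convex optimization.

The results have limits. The lower bounds concern the classes defined by our conditions, and particular models can be easier. We have not shown that the condition on $\bar\zeta_n$ in Theorem \ref{tm1} is necessary. Section \ref{s3} concerns oracle efficiency and so relies on a minimal signal strength. Penalties outside (\ref{eq:P1}) and (\ref{eq:P2}), such as an $L_1$ penalty on $\theta$ or a bounded penalty on $\lambda$, are not covered. Finally, we make no claim of polynomial running time for the global minimization or for the refinement used in proving Theorem \ref{tm3}. The proof of Theorem \ref{tm2} uses only the support and the rate of $\check\theta$, so any computable estimator with these properties may replace it.

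\section{Proofs}\label{s5}

The letters $C$ and $c$ denote positive constants whose values may change. Probabilities involving suprema are outer probabilities where necessary. Any choice among solutions is assumed measurable and depends only on the data defining the problem.

\subsection{Proof of Proposition \ref{pn1}}

Taking $\lambda=0$ gives $L_n\ge0$. Since $\log(1+x)\le x$,
\[
f(\lambda;\theta)\le\{|\bar g(\theta)|_\infty-\nu\}|\lambda|_1.
\]
If $|\bar g(\theta)|_\infty\le\nu$, it follows that $L_n(\theta)=0$. If also $f(\lambda;\theta)=0$, then equality holds for every logarithm, so $\lambda^\T g(X_i;\theta)=0$ for all $i$. Then $0=f(\lambda;\theta)\le-\nu|\lambda|_1$, and $\lambda=0$.

For (ii), fix $c\le\min(1/2,1/c_3)$ with $[-c,c]\subset\mathcal V$, and suppress $\theta$. For $0<t\le c/m_\infty$, take $\lambda=\pm te_j$ with the sign of $\bar g_j$. As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
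\[
|\bar g_j|-\nu\le L_n/t+(1+c_3)m_2t.
\]
If $L_n>0$, choose $t=\min\{(L_n/m_2)^{1/2},c/m_\infty\}$. If $L_n=0$, let $t\to0$. $\hfill\Box$

\subsection{Proofs of Theorem \ref{tm1} and Proposition \ref{pn2}}

Put $\Delta(\theta)=\bar g(\theta)-\mu(\theta)$. We use two lemmas.

\begin{lemma}\label{la1}
Let $h_m$ be countably many square integrable functions, and let $w_m\ge1$ satisfy $\sum_me^{-w_m}\le1$. For $x>0$, with probability at least $1-2e^{-x}$,
\[
|(\E_n-\E)h_m|\le\{1+x/w_m+(\E_n+\E)h_m^2\}(w_m/n)^{1/2}\quad\text{for all }m.
\]
In particular, $\sup_m(\E_n+\E)h_m^2=O_p(1)$ implies $\sup_m(n/w_m)^{1/2}|(\E_n-\E)h_m|=O_p(1)$.
\end{lemma}

Taking $h_j=g_j(\theta_0)$ and $w_j=x=\log r$ proves the claims following (\ref{eq:nu}).

\begin{lemma}\label{la2}
Under Conditions {\rm\ref{c2}} and {\rm\ref{c3}},
\[
\sup_{\theta\in\Theta^{(s)}}|\Delta(\theta)|_\infty=O_p(\epsilon_n),\qquad
\sup_{\theta\in\Theta^{(s)},\ |\theta-\theta_0|_\infty\ge1/n}\frac{|\Delta(\theta)-\Delta(\theta_0)|_\infty}{|\theta-\theta_0|_\infty}=O_p(\bar\zeta_n).
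\]
Over $\Theta_\cS$, both bounds hold with $p$ replaced by $1$, so the second becomes $O_p(\zeta_n)$.
\end{lemma}

We work on the event $|\bar g(\theta_0)|_\infty\le\nu$. All stochastic orders below are uniform in $\theta\in\wh\Theta_n$. By Proposition \ref{pn1}(i), $S_n(\theta_0)\le c_1s\pi^2$. Hence every $\theta\in\wh\Theta_n$ belongs to $\Theta_\pi$ and has $L_n(\theta)\le c_1s\pi^2$. Condition \ref{c2} gives $m_2(\theta)=O_p(\varrho_n)$ and $m_\infty(\theta)=O_p(\varrho_n^{1/2}n^{1/\gamma})$. Proposition \ref{pn1}(ii) then yields $|\bar g(\theta)|_\infty\le\nu+O_p(b_n)$.

Let $\theta^\circ\in\Theta^{(s)}$ retain the $s$ coordinates of $\theta$ with largest modulus, and put $u=\theta-\theta^\circ$. By (\ref{eq:P1}),
\[
\sum_k\min(|\theta_k|,c_2\pi)\le c_2s\pi.
\]
Thus at most $s$ coordinates have modulus $c_2\pi$ or more. It follows that $|u|_\infty\le c_2\pi$ and $|u|_1\le c_2s\pi$.

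Order the coordinates of $u$ by decreasing modulus, and split $u$ into successive blocks $u^1,u^2,\ldots$ of size $s$. Since $|u^{m+1}|_2\le s^{-1/2}|u^m|_1$, we have $\sum_m|u^m|_2\le2c_2s^{1/2}\pi$. Adding these blocks to $\theta^\circ$ one at a time stays within $\Theta$. So Condition \ref{c3} gives $|\bar g(\theta)-\bar g(\theta^\circ)|_\infty=O_p(b_n)$. With $x=|\theta^\circ-\theta_0|_\infty$, Condition \ref{c1} implies
\begin{equation}\label{eq:basic}
K_1x^\beta\le\nu+O_p(b_n)+|\Delta(\theta^\circ)|_\infty.
\end{equation}

By Lemma \ref{la2}, the last term is $O_p(\epsilon_n)$. Suppose now that $\bar\zeta_n=o(\nu^{1-1/\beta})$. Either $x<\nu^{1/\beta}$, or $x\ge\nu^{1/\beta}\ge1/n$ and the last term is at most
\[
\nu+O_p(\bar\zeta_n)x\le\nu+o_p(1)x^\beta.
\]
Hence $x=O_p(\delta_n)$ for both definitions of $\delta_n$. Since $|u|_\infty\le Cb_n\le C\delta_n$ for large $n$, part (i) follows.

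Suppose $\delta_n=o(d_n)$. By (i), w.p.a.1 every $\theta\in\wh\Theta_n$ has the signs of $\theta_0$ on $\cS$, with $|\theta_k|\ge d_n/2\ge c_2\pi$ there. The penalties on $\cS$ then cancel, and
\[
0\ge S_n(\theta)-S_n(\theta_0)=L_n(\theta)+\sum_{k\notin\cS}P_{1,\pi}(|\theta_k|).
\]
Both terms on the right are nonnegative, so both vanish. Thus $\theta\in\Theta_\cS$, $|\bar g(\theta)|_\infty\le\nu$ and $S_n(\theta)=S_n(\theta_0)$. In particular, $\wh\Theta_n$ is the set of global minimizers. Conversely, a point of $\Theta_\cS$ with $|\bar g(\theta)|_\infty\le\nu$ has $S_n(\theta)\le c_1s\pi^2=S_n(\theta_0)$. Its multiplier is zero by Proposition \ref{pn1}(i). This proves (ii).

On the set (\ref{eq:flat}) we have $\theta^\circ=\theta\in\Theta_\cS$, and (\ref{eq:basic}) holds without the term $O_p(b_n)$. The argument for (i), with $\zeta_n$ in place of $\bar\zeta_n$, gives (iii).

For Proposition \ref{pn2}, take $\theta^\circ=(\theta_\cS,0)$ instead. Then $|\theta-\theta^\circ|_\infty\le q_n$. Changing one coordinate at a time gives $|\bar g(\theta)-\bar g(\theta^\circ)|_\infty=O_p(\omega_n^{1/2}q_n)$. The rest of the proof is unchanged, and uses Condition \ref{c1} and Lemma \ref{la2} only on $\Theta_\cS$. $\hfill\Box$

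\subsection{Proof of Proposition \ref{pn3}}

Let $\TV$ denote total variation distance. Suppose that $Q_1,\ldots,Q_M$ have densities with respect to $Q_0$ that are independent under $Q_0$ and have second moments at most $D$. Their average has variance at most $D/M$, so
\begin{equation}\label{eq:tv}
\TV\Big(\frac1M\sum_{m=1}^MQ_m,\,Q_0\Big)\le(D/M)^{1/2}.
\end{equation}
In each construction we split the family into two groups that have no support in common. We show that both group mixtures are within $o(1)$ of the same $Q_0$. This gives the claim about $\cS$. The claim about $\wh\theta$ follows by thresholding at $d_n/2$.

(i) For a set $T$ of $s$ coordinates, let $1_T$ be its indicator vector and put $\psi_T(\theta)=\min(1,2|\theta-1_T|_\infty)$. An observation consists of independent variables with values $\pm K$, where $K^2=\max(4,8/c)$. One of them has mean one and the others have mean zero. Under $Q_0$ all have mean zero. Thus $D=(1+K^{-2})^n\le e^{cn/8}$.

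If $s\log p\ge cn/2$, index the variables by all sets $T$. Their number is $\binom ps\ge p^{s/2}\ge e^{cn/4}$. Put
\[
g_1(\theta)=1-\sum_TX_T\{1-\psi_T(\theta)\},\qquad g_j=0\quad(j>1).
\]
If $X_T$ has mean one, then $\mu=\psi_Te_1$ and $\theta_0=1_T$. Split the sets $T$ into two groups of nearly equal size.

Otherwise $\log r\ge cn/2$. Fix distinct sets $T,T'$ and put $g_j=X_{j,T}\psi_T+X_{j,T'}\psi_{T'}$. If $X_{j,T}$ has mean one, then $\mu=\psi_Te_j$ and $\theta_0=1_T$, and likewise for $T'$. Group the distributions by support.

In both cases Condition \ref{c1} holds with $K_1=1/(2R)$. The functions $g_j$ are uniformly bounded and Lipschitz, since at most one $1-\psi_T$ is nonzero at any point. The bound (\ref{eq:tv}) tends to zero for each group.

(ii) Let $g_j=X_j-\sgn(\theta_j)|\theta_j|^\beta$, where $X$ is Gaussian with identity covariance. Put $M=r-s+1$ and $h^2=(\log M)/(2n)$. Let $\theta_0$ have its first $s-1$ entries equal to one, and one further entry equal to $d_n=h^{1/\beta}$. Condition \ref{c1} holds with $K_1=2^{1-\beta}$, and Condition \ref{c3} is immediate. Condition \ref{c2} follows from a chi-square tail bound and $\log r\le n$. Split the $M$ possible positions of the last entry into two nearly equal groups, and let $Q_0$ omit that entry. Then (\ref{eq:tv}) applies with $D=e^{nh^2}=M^{1/2}$. $\hfill\Box$

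\subsection{Proof of Theorem \ref{tm2}}

For a matrix $D$ with $s$ columns, let $\|D\|_*$ be $s^{1/2}$ times the largest $L_2$-norm of its rows. Then
\[
|Dv|_\infty\le s^{-1/2}\|D\|_*|v|_2\le\|D\|_*|v|_\infty,\quad
|D^\T a|_1\le\|D\|_*|a|_1,\quad\|AD\|_*\le\|A\|_\infty\|D\|_*.
\]
If $D$ is square, we also have $|Dv|_2\le\|D\|_*|v|_2$. The sample quantities in Conditions \ref{c2}--\ref{c4} are averages of nonnegative terms, so these conditions pass to each $I_l$.

\begin{lemma}\label{la3}
Assume Conditions {\rm\ref{c1}}, {\rm\ref{c3}} and {\rm\ref{c4}} with $\beta=1$. Every $D$ with $\|D-G\|_*\le K_1/2$ has a left inverse $A$ with $\|A\|_\infty\le2/K_1$. Moreover, uniformly in $\theta\in\Theta_\cS$ and $l$,
\[
\|\wh G_l(\theta)-G\|_*\le O_p(\zeta_n)+O_p(\varpi_n)s^{1/2}|\theta-\theta_0|_2.
\]
\end{lemma}

\begin{lemma}\label{la4}
Assume Conditions {\rm\ref{c2}} and {\rm\ref{c5}}. Uniformly in $a\in\R^r$,
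\[
\E_{(l)}\{a^\T g(\theta_0)\}^2\ge\|a\|_V^2-o_p(1)\|a\|_\tau^2.
\]
For any nonrandom sequence $a$, the left side equals $\|a\|_V^2+o_p(\|a\|_\tau^2)$.
\end{lemma}

We use only the following properties of $\check\theta$. It depends on $I_1$ alone, the coordinates retained in Step 1 are $\cS$ w.p.a.1, and
\begin{equation}\label{eq:pilot}
|\check\theta-\theta_0|_\infty=O_p(u_n),\qquad\min\{\aleph_n,(s/n)^{1/2}\}\le u_n\to0,\qquad s\varpi_nu_n\to0.
\end{equation}
Since $\zeta_n\to0$, Theorem \ref{tm1} gives these properties with $u_n=\nu$.

\emph{The rate of $\wt\theta$.} Choose $\rho_n\to0$ with $u_n=o(\rho_n)$ and $s\varpi_n\rho_n\to0$. Let $\mathcal B\subset\Theta_\cS$ be the closed $L_\infty$-ball of radius $\rho_n$ about $\theta_0$. It contains $\check\theta$ w.p.a.1. By Lemma \ref{la3}, $\sup_{\theta\in\mathcal B}\|\wh G_l(\theta)-G\|_*=o_p(1)$. So w.p.a.1 $\wh A$ exists and $\|\wh A\|_\infty\le2/K_1$.

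On this event, and given $I_1$, each coordinate of $\wh A\bar g_{(2)}(\theta_0)$ has mean zero and variance at most $C/n$. Its $L_2$-norm is therefore $O_p\{(s/n)^{1/2}\}$. By Lemma \ref{la1} its $L_\infty$-norm is also $O_p(\aleph_n)$, and hence is $O_p(u_n)$.

The Jacobian of the map in Step 2 is $\wh A\{\wh G_1(\check\theta)-\wh G_2(\theta)\}$. Its $\|\cdot\|_*$-norm is at most $1/2$ on $\mathcal B$ w.p.a.1. Thus the map sends $\mathcal B$ into itself and is a contraction in both the $L_\infty$-norm and the $L_2$-norm. The iteration converges to its fixed point, and
\[
|\wt\theta-\theta_0|_2\le2|\wh A\bar g_{(2)}(\theta_0)|_2=O_p\{(s/n)^{1/2}\}.
\]
By Lemma \ref{la3} and Condition \ref{c3}, uniformly in $\theta$ on the segment from $\theta_0$ to $\wt\theta$,
\begin{equation}\label{eq:near}
\|\wh G_l(\theta)-G\|_*=O_p(\eta_n),\qquad\max_j\E_{(l)}\{g_j(\wt\theta)-g_j(\theta_0)\}^2=O_p(\eta_n^2).
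\end{equation}

\emph{Convergence of $\wh a$.} Let $\wh N(a)$ be the square root of the objective in Step 3, which is a norm. Since $\eta_n=o(\tau)$ and $\tau|a|_1\le\|a\|_\tau$, (\ref{eq:near}) and Lemma \ref{la4} give
\begin{equation}\label{eq:norms}
\wh N(a)\ge\{1-o_p(1)\}\|a\|_\tau\ \text{ uniformly in }a,\qquad\wh N(a_\tau)=\{1+o_p(1)\}v_\tau.
\end{equation}
Also $\wh N(a)+\|a\|_\tau\le O_p(1)|a|_1$ uniformly in $a$.

Write $\wh G=\wh G_2(\wt\theta)$. Let $A_0$ and $A_1$ be left inverses of $G$ and $\wh G$ from Lemma \ref{la3}. The vector
\[
a'=a_\tau+A_1^\T(G-\wh G)^\T a_\tau
\]
satisfies $\wh G^\T a'=\alpha$ and $|a'-a_\tau|_1\le O_p(\eta_n)|a_\tau|_1=o_p(v_\tau)$. Hence Step 3 is feasible w.p.a.1, and $\wh N(\wh a)\le\wh N(a')\le\{1+o_p(1)\}v_\tau$. By (\ref{eq:norms}),
\begin{equation}\label{eq:ahat}
\|\wh a\|_\tau\le\{1+o_p(1)\}v_\tau,\qquad\eta_n|\wh a|_1=o_p(v_\tau).
\end{equation}

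In the same way, $a''=\wh a+A_0^\T(\wh G-G)^\T\wh a$ satisfies $G^\T a''=\alpha$ and $|a''-\wh a|_1=o_p(v_\tau)$. The definition of $v_\tau$, the parallelogram law for $\|\cdot\|_V$ and the convexity of $|\cdot|_1^2$ give
\[
v_\tau^2\le\Big\|\frac{a''+a_\tau}{2}\Big\|_\tau^2\le\frac12\|a''\|_\tau^2+\frac12v_\tau^2-\frac14\|a''-a_\tau\|_V^2.
\]
Together with (\ref{eq:ahat}), this shows that $\|\wh a-a_\tau\|_V=o_p(v_\tau)$.

\emph{The expansion.} Put $\delta=\wt\theta-\theta_0$. Since $\wh G^\T\wh a=\alpha$,
\[
T_3-\alpha^\T\theta_0=-\wh a^\T\bar g_{(3)}(\theta_0)+\wh a^\T\Big\{\wh G-\int_0^1\wh G_3(\theta_0+t\delta)\,dt\Big\}\delta.
\]
By (\ref{eq:near}) and (\ref{eq:ahat}), the last term has modulus at most
\[
|\wh a|_1\,O_p(\eta_n)\,s^{-1/2}|\delta|_2=o_p(n^{-1/2}v_\tau).
\]
The vector $\wh a$ is independent of $I_3$. Conditional Chebyshev and Markov inequalities give
\[
(\wh a-a_\tau)^\T\bar g_{(3)}(\theta_0)=o_p(n^{-1/2}v_\tau),\qquad\E_{(3)}\{(\wh a-a_\tau)^\T g(\theta_0)\}^2=o_p(v_\tau^2).
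\]
The second relation, (\ref{eq:near}), (\ref{eq:ahat}) and Lemma \ref{la4} imply $\wh\sigma_3=\sigma_\tau+o_p(v_\tau)$. Averaging over the three permutations proves (\ref{eq:exp}).

If $v_\tau=O(\sigma_\tau)$, then Condition \ref{c5} and $t_n=o(n^{1/2})$ give Lindeberg's condition for $a_\tau^\T g(\theta_0)/\sigma_\tau$. This proves (i). Part (ii) follows because
\[
\sigma_*^2\le\sigma_\tau^2\le v_\tau^2\le\sigma_*^2+\tau^2|a_*|_1^2.
\]
The proof is complete. $\hfill\Box$

\subsection{Proof of Theorem \ref{tm3}: sufficiency}

Assume (\ref{eq:iff}), so that $B_n\zeta_n\to0$ and $\aleph_n\le\zeta_n\to0$. Take $\pi=n^{-1}$ and $\tau=(\zeta_n/B_n)^{1/2}$. Then $b_n+\epsilon_n\to0$, $\eta_n\le2\zeta_n=o(\tau)$ and $\tau B_n\to0$. Condition \ref{c5} follows from (\ref{eq:L4}). If $s^2\log r=o(n)$, Theorem \ref{tm2}(ii) applies with $\nu=(\aleph_n/s)^{1/2}$. In particular, this covers the indices $n$ for which $\log r\le s$.

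Along the remaining indices, $s^3=o(n)$. Take $\nu=\aleph_n^{1/2}$. By Theorem \ref{tm1}(ii), Step 1 finds $\cS$ w.p.a.1. It suffices to replace $\check\theta$ by an estimator based on $I_1$ that satisfies (\ref{eq:pilot}). We describe it in terms of $\cS$; the actual estimator uses the selected support and agrees with it w.p.a.1. Put $u_n=(ns)^{-1/4}$, so that $(s/n)^{1/2}=o(u_n)$ and $su_n\to0$.

Split $I_1$ into halves with sample means $\bar g'$ and $\bar g''$. Partition $\Theta_\cS$ into cells by a grid of mesh $u_n$, and fix a point $z_Q$ in each cell $Q$. For cells $Q,Q'$, let $E\subset\R^r$ be the span of $\bar g'(z_Q)$, $\bar g'(z_{Q'})$ and the columns of $\nabla\bar g'(z_Q)$ and $\nabla\bar g'(z_{Q'})$.

The $L_\infty$ unit sphere of $E$ has a $1/2$-net with at most $5^{2s+2}$ points. For each net point choose a coordinate of modulus one. This gives a set $\cF=\cF(Q,Q')$, symmetric in $Q,Q'$, such that
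\[
|\cF|\le5^{2s+2},\qquad|v_\cF|_\infty\ge|v|_\infty/2\quad(v\in E).
\]
Say that $\theta\in Q$ \emph{beats} $\theta'\in Q'$ if $|\bar g''_\cF(\theta)|_\infty<|\bar g''_\cF(\theta')|_\infty$. Let $\check\theta$ be a point that beats all points at $L_\infty$-distance at least $u_n$ from it. We show that w.p.a.1 $\theta_0$ is such a point. Two points cannot beat each other, so $\check\theta$ then exists and $|\check\theta-\theta_0|_\infty<u_n$.

Let $\theta_0\in Q_0$, $\theta\in Q$, $x=|\theta-\theta_0|_\infty\ge u_n$ and $\cF=\cF(Q_0,Q)$. The following bounds are uniform in $\theta$ and refer to the $L_\infty$-norm. By Condition \ref{c4}, $\bar g'(\theta)-\bar g'(\theta_0)$ lies within $O_p(su_n^2)=o_p(x)$ of $E$. By Lemma \ref{la2}, both this increment and the increment of $\bar g''$ equal $\mu(\theta)+o_p(x)$. Hence
\begin{equation}\label{eq:signal}
|\bar g''_\cF(\theta)-\bar g''_\cF(\theta_0)|_\infty\ge\{K_1/2-o_p(1)\}x.
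\end{equation}

Let $k$ be one plus the $L_\infty$-distance between the grid indices of $Q$ and $Q_0$. Then $k\le3x/u_n$, and at most $(2k)^s$ cells have a given value of $k$. Condition on the first half of $I_1$. Apply Lemma \ref{la1} to the functions $g_j(\theta_0)$, indexed by the pairs $(Q,j)$ with $j\in\cF(Q_0,Q)$, with weights $10sk$. This is allowed because $\sum_{k\ge1}(2k)^s5^{2s+2}e^{-10sk}\le1$. We obtain
\[
|\bar g''_\cF(\theta_0)|_\infty\le O_p(1)(sk/n)^{1/2}=o_p(x).
\]
With (\ref{eq:signal}), this shows that w.p.a.1 $\theta_0$ beats every such $\theta$. $\hfill\Box$

\subsection{Proof of Theorem \ref{tm3}: necessity}

If (\ref{eq:iff}) fails, one of the following holds along a subsequence:
\begin{itemize}
\item[(A)] $s^2\min(s,\log r)\ge cn$;
\item[(B)] $B_n^2s\log r\ge cn$;
\item[(C)] $B_n^2s^2\ge cn$, $s\ge\log r$ and $s^2=o(n)$.
\end{itemize}
We work along that subsequence, and use a Gaussian mean model for the other $n$. Note that $s=o(n)$, and that $s\to\infty$ in cases (A) and (C).

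Take $\cS=\{1,\ldots,s\}$ and $\alpha=e_1$. Our functions $g$ depend only on $z=\theta_\cS-\mathbf 1$, where $\mathbf1$ is the vector of ones. Components of $g$ that are not specified are zero. The true values $z_0$ satisfy $|z_0|_\infty\to0$.

It suffices to check Condition \ref{c1} on $\Theta_\cS$. Indeed, any other $\theta\in\Theta^{(s)}$ has a zero coordinate in $\cS$, so $|\theta-\theta_0|_\infty\le4R|z-z_0|_\infty$. In each construction $g(\theta_0)$ is Gaussian, which gives (\ref{eq:L4}). An observation consists of $e^{O(n)}$ Gaussian variables with bounded means and variances, so their largest sample second moment is $O_p(1)$. Conditions \ref{c2}--\ref{c4} therefore follow once the nonrandom functions of $z$ in $g$ are bounded, together with the $L_2$-norms of their gradients and the spectral norms of their Hessians.

Each family is finite and consists of two groups. The target is $1+D_n$ in one group and $1-D_n$ in the other, and $\sigma_*$ is common to all members. Let $\bar P^+$ and $\bar P^-$ be the group mixtures of the laws of the sample. An efficient estimator satisfies (\ref{eq:eff}) along every sequence of members, hence uniformly over the family in Kolmogorov distance. The event that it exceeds one then gives
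\begin{equation}\label{eq:test}
\TV(\bar P^+,\bar P^-)\ge2\Phi(n^{1/2}D_n/\sigma_*)-1-o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. We contradict (\ref{eq:test}) in each case.

\begin{lemma}\label{la5}
Let $d\to\infty$ and $M=\lfloor e^{d/32}\rfloor$. For large $d$ there are $\xi_1,\ldots,\xi_{2M}\in\{-1,1\}^d$ with $|\xi_m-\xi_{m'}|_2\ge d^{1/2}$ for $m\ne m'$, such that the averages of $N(\xi_m/16,I)$ over even and over odd $m$ have total variation distance $o(1)$.
\end{lemma}

Fix a smooth $\phi:\R\to[0,1]$ that equals one on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. Suppose that points $z_m$ are at mutual $L_2$-distance at least $2\rho$. The \emph{bumps} $\phi_m(z)=\phi(|z-z_m|_2^2/\rho^2)$ then have disjoint supports and equal one near their centers. Their gradients are $O(\rho^{-1})$ and their Hessians are $O(\rho^{-2})$.

\emph{Case (A).} Put
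\[
d=s-1,\quad M=\lfloor\min(e^{d/32},r/4)\rfloor,\quad h^2=\frac{\log M}{2n},\quad\rho=\frac{hd^{1/2}}2.
\]
Use the first $2M$ vectors of Lemma \ref{la5} to define centers $z_m=h((-1)^m,\xi_m)\in\R^s$ and their bumps. Let
\[
g_k=X_k-z^{(k)}+\sum_{l=1}^{2M}z_l^{(k)}\phi_l(z)\quad(k\le s),\qquad g_{s+l}=X_{s+l}-h\phi_l(z)\quad(l\le2M),
\]
where the superscript $(k)$ denotes the $k$th coordinate. This uses $s+2M\le r$ components. Under the $m$th distribution, $X\sim N(he_{s+m},I)$ and $z_0=z_m$. Direct substitution gives
\[
z^{(k)}-z_m^{(k)}=-\mu_k(z)-\sum_lh^{-1}z_l^{(k)}\mu_{s+l}(z).
\]
At most two terms of the sum are nonzero, so $|z-z_m|_\infty\le3|\mu(z)|_\infty$.

The gradients are $O(1+h/\rho)=O(1)$. The Hessians are $O(h/\rho^2)=O\{(hs)^{-1}\}$, which is $O(1)$ by (A). At the truth, the first $s$ rows of $G$ form $-I$ and the other rows vanish. So $a_*=-e_1$ and $\sigma_*=1$, and the family is admissible.

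Group the distributions by the parity of $m$. By (\ref{eq:tv}) with $D=M^{1/2}$, both mixtures approach the law with mean zero. But $n^{1/2}D_n=n^{1/2}h\to\infty$, which contradicts (\ref{eq:test}).

\emph{Case (B).} Put
\[
M=\min(r-s,\lfloor e^n\rfloor),\qquad h^2=\min\Big(\frac{\log M}{2n},\frac1s\Big),\qquad\sigma=hs^{1/2}.
\]
Then $nh^2\to\infty$ and $\sigma\le1$, and (B) gives $\sigma^{-1}=O(B_n)$. For $u=\pm n^{-1/2}$ and $m\le M$, let
\[
U\sim N(u,1),\qquad Y\sim N(ue_m,I_M),\qquad Z\sim N(he_m,I_M)
\]
be independent. With $\psi(t)=t\phi(t)$, define
\[
g_k=U-z^{(k)}\quad(k\le s),\qquad g_{s+j}=\sigma Y_j-Z_j\psi(s^{-1/2}\mathbf1^\T z)\quad(j\le M).
\]
Since $s^{1/2}u\to0$, we have $z_0=u\mathbf1$ for large $n$. The first $s$ equations give Condition \ref{c1}, and the required functions and derivatives are bounded.

The first $s$ rows of $G$ form $-I$, row $s+m$ is $-\sigma\mathbf1^\T/s$, and all other rows vanish. If $G^\T a=e_1$ and $w=-\sigma a_{s+m}$, then $a_k=w/s-I(k=1)$ for $k\le s$. Each $g_{s+j}(\theta_0)$ has variance $\sigma^2+s/n$. Therefore
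\[
\|a\|_V^2\ge(1-w)^2+w^2\{1+(nh^2)^{-1}\},
\]
with equality when the remaining entries of $a$ vanish. The minimizing $w$ lies in $(0,1)$. Thus $\sigma_*^2\to1/2$ and $|a_*|_1\le2+\sigma^{-1}$, and the family is admissible.

Group the distributions by the sign of $u$. By (\ref{eq:tv}) with $D=e^{n(u^2+h^2)}\le eM^{1/2}$, the mixture law of the $(Y,Z)$ sample approaches the standard Gaussian law in each group. Only the $U$ sample distinguishes the groups, so
\[
\TV(\bar P^+,\bar P^-)\le2\Phi(1)-1+o(1).
\]
Since $n^{1/2}D_n/\sigma_*\to2^{1/2}$, this contradicts (\ref{eq:test}).

\emph{Case (C).} Put
\[
d=s-1,\qquad h=\frac1{16n^{1/2}},\qquad\rho=\frac{hd^{1/2}}2,\qquad\sigma=n^{1/2}\rho^2.
\]
Then $\sigma\asymp sn^{-1/2}\to0$ and $\sigma^{-1}=O(B_n)$. Write $z=(t,y)$ with $y\in\R^d$. Take bumps in $y$ centered at all the points $y_m=h\xi_m$ from Lemma \ref{la5}, and put $F(y)=\rho^2\sum_m(-1)^m\phi_m(y)$. Define
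\[
g_1=W-t+F(y),\qquad(g_2,\ldots,g_s)^\T=X-y.
\]
Under the $m$th distribution, $W\sim N(0,\sigma^2)$ and $X\sim N(y_m,I)$ are independent. Thus $z_0=((-1)^m\rho^2,y_m)$.

The gradient of $F$ is $O(\rho)$ and its Hessian is $O(1)$. Since $\rho d^{1/2}\to0$, we have $|F(y)-F(y_m)|\le|y-y_m|_\infty$ for large $n$. Hence $|z-z_0|_\infty\le2|\mu(z)|_\infty$. As $\nabla F(y_m)=0$, we have $a_*=-e_1$ and $\sigma_*=\sigma$. The family is admissible.

Group the distributions by the parity of $m$. The law of $W$ does not depend on $m$, and the sample mean of $X$ is sufficient. So Lemma \ref{la5} gives $\TV(\bar P^+,\bar P^-)\to0$. But $n^{1/2}D_n/\sigma_*=1$, which contradicts (\ref{eq:test}). $\hfill\Box$

\section*{References}

\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. {\sl Econometrica}, {\bf 80}, 2369--2429.
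\item Belloni, A., Chernozhukov, V., Chetverikov, D., Hansen, C. and Kato, K. (2018). High-dimensional econometrics and regularized GMM. arXiv:1806.01888.
\item Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. {\sl Ann. Appl. Probab.}, {\bf 18}, 1848--1869.
\item Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.}, {\bf 42}, 273--325.
\item Caner, M. and Kock, A. B. (2018). High dimensional linear GMM. arXiv:1811.08779.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. {\sl J. Econometrics}, {\bf 34}, 305--334.
\item Chang, J., Chen, S. X., Tang, C. Y. and Wu, T. T. (2021). High-dimensional empirical likelihood inference. {\sl Biometrika}, {\bf 108}, 127--147.
\item Chang, J., Hu, Q., Shi, Z. and Zhang, J. (2025). Empirical likelihood approach for high-dimensional moment restrictions with dependent data. arXiv:2502.18970.
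\item Chang, J., Shi, Z. and Zhang, J. (2023). Culling the herd of moments with penalized empirical likelihood. {\sl J. Bus. Econom. Statist.}, {\bf 41}, 791--805.
\item Chang, J., Tang, C. Y. and Wu, T. T. (2018). A new scope of penalized empirical likelihood with high-dimensional estimating equations. {\sl Ann. Statist.}, {\bf 46}, 3185--3216. Conditions and theorem numbers are quoted from arXiv:1704.00566.
\item Chang, J., Tang, C. Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. {\sl Ann. Statist.}, {\bf 41}, 2123--2148.
\item Chang, J., Tang, C. Y. and Zhu, Y. (2024). Bayesian penalized empirical likelihood and Markov chain Monte Carlo sampling. arXiv:2412.17354.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. {\sl Econom. J.}, {\bf 21}, C1--C68.
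\item Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. {\sl J. Amer. Statist. Assoc.}, {\bf 96}, 1348--1360.
\item Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. {\sl Econometrica}, {\bf 50}, 1029--1054.
\item Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. {\sl J. Mach. Learn. Res.}, {\bf 15}, 2869--2909.
\item Koltchinskii, V. and Zhilova, M. (2021). Efficient estimation of smooth functionals in Gaussian shift models. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.}, {\bf 57}, 351--386.
\item Ledoux, M. and Talagrand, M. (1991). {\sl Probability in Banach Spaces}. Springer.
\item Leng, C. and Tang, C. Y. (2012). Penalized empirical likelihood and growing dimensional general estimating equations. {\sl Biometrika}, {\bf 99}, 703--716.
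\item Mendelson, S. (2015). Learning without concentration. {\sl J. ACM}, {\bf 62}, Article 21.
\item Nemirovski, A. (2000). Topics in non-parametric statistics. In {\sl Lecture Notes in Mathematics}, {\bf 1738}. Springer.
\item Owen, A. B. (2001). {\sl Empirical Likelihood}. Chapman and Hall/CRC.
\item Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. {\sl Ann. Statist.}, {\bf 22}, 300--325.
\item Shi, Z. (2016). Econometric estimation with high-dimensional moment equalities. {\sl J. Econometrics}, {\bf 195}, 104--119.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\sl Weak Convergence and Empirical Processes}. Springer.
\item Wyner, A. D. (1975). The common information of two dependent random variables. {\sl IEEE Trans. Inform. Theory}, {\bf 21}, 163--179.
\item Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. {\sl Ann. Statist.}, {\bf 38}, 894--942.
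\item Zhang, C.-H. and Zhang, T. (2012). A general theory of concave regularization for high-dimensional sparse estimation problems. {\sl Statist. Sci.}, {\bf 27}, 576--593.
\end{list}
\endgroup

\newpage
\begin{center}{\bf\Large Supplementary Material}\end{center}

\section*{Proof of Lemma \ref{la1}}

This is a standard self-normalized argument; compare Bercu and Touati (2008). For real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$. For $y\ge0$ this follows from $\log(1+y)\ge y-y^2/2$, and for $y\le0$ from $e^y\le1+y+y^2/2$. Thus $Y=h_m-\E h_m$ satisfies
\[
\E\exp\{tY-t^2(Y^2+\E Y^2)/2\}\le1\quad(t\in\R).
\]
Apply Markov's inequality to the product over the sample, with both signs of $t$. For $t>0$, with probability at least $1-2e^{-w_m-x}$,
\[
|\E_nY|\le\frac t2(\E_n+\E)Y^2+\frac{w_m+x}{nt}.
\]
Take $t=(w_m/n)^{1/2}$, use $(\E_n+\E)Y^2\le2(\E_n+\E)h_m^2$, and sum the exceptional probabilities over $m$. $\hfill\Box$

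\section*{Proof of Lemma \ref{la2}}

Round the coordinates of $\theta\in\Theta^{(s)}$ toward zero to multiples of $n^{-2}$. By Condition \ref{c3} and $s,\omega_n\le n$, this changes $\Delta(\theta)$ by $O_p(n^{-1})$ uniformly. There are at most $p^s(2Rn^2+1)^s$ rounded points, and they lie in $\Theta_\pi$. Apply Lemma \ref{la1} to $\varrho_n^{-1/2}g_j(\theta)$ at these points, with common weight $\log\{rp^s(2Rn^2+1)^s\}$. This gives the first bound.

For the second bound, let $m$ be the integer with $2^{-m-1}\le|\theta-\theta_0|_\infty<2^{-m}$. It takes at most $C\log n\le Cr$ values. For $k\ge0$, define $\theta^{[k]}\in\Theta$ by rounding each coordinate of $\theta-\theta_0$ toward zero to a multiple of $2^{-m-k}$, and adding $\theta_0$. Then $\theta^{[0]}=\theta_0$ and $\theta^{[k]}\to\theta$.

For $k\ge1$, the point $\theta^{[k-1]}$ is determined by $m$, $k$ and $\theta^{[k]}$. The two points differ in at most $2s$ coordinates, each by at most $2^{-m-k}$. Given $m$ and $k$, there are at most $p^s2^{2s(k+1)}\le p^s16^{sk}$ possible values of $\theta^{[k]}$. Consider all the functions
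\[
h=2^{m+k}(s\omega_n)^{-1/2}\{g_j(\theta^{[k]})-g_j(\theta^{[k-1]})\},
\]
with weights $w=\log(Cr^2p^s)+4sk$. We have $\sum e^{-w}\le\sum_{k\ge1}(16e^{-4})^{sk}\le1$. Condition \ref{c3} gives $\sup_h(\E_n+\E)h^2=O_p(1)$. By Lemma \ref{la1}, continuity and telescoping, uniformly in $\theta$,
\[
|\Delta(\theta)-\Delta(\theta_0)|_\infty\le O_p(\bar\zeta_n)\sum_{k\ge1}2^{-m-k}k^{1/2}\le O_p(\bar\zeta_n)|\theta-\theta_0|_\infty.
\]
Over $\Theta_\cS$, the factor $p^s$ is absent from both counts. $\hfill\Box$

\section*{Proof of Lemma \ref{la3}}

Fix $n$ and $v\in\R^s$. By Condition \ref{c3}, the quotients $\{g_j(\theta_0+tv)-g_j(\theta_0)\}/t$ are bounded in $L_2$, and hence uniformly integrable. So $\mu(\theta_0+tv)/t\to Gv$ as $t\to0$, and Condition \ref{c1} gives $|Gv|_\infty\ge K_1|v|_\infty$.

If $\|D-G\|_*\le K_1/2$, then $|Dv|_\infty\ge K_1|v|_\infty/2$. The functional $Dv\mapsto v_k$ thus has norm at most $2/K_1$ on the range of $D$, equipped with the $L_\infty$-norm. By the Hahn--Banach theorem it is represented by a vector in $\R^r$ with $L_1$-norm at most $2/K_1$. These vectors are the rows of $A$.

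Letting $t\to0$ in Condition \ref{c3}, with Fatou's lemma for the population term, gives
\[
\max_j\sup_{|v|_2=1}(\E_n+\E)\{v^\T\nabla g_j(\theta_0)\}^2=O_p(\omega_n).
\]
Take a $1/2$-net of the Euclidean unit sphere with at most $5^s$ points. Apply Lemma \ref{la1} to $\omega_n^{-1/2}v^\T\nabla g_j(\theta_0)$ for $v$ in the net, with common weight $\log(5^sr)$. The $L_2$-norm of a vector is at most twice its largest inner product with the net. Hence $\|\wh G_l(\theta_0)-G\|_*=O_p(\zeta_n)$. By Condition \ref{c4}, the Hessians of the components of $\bar g_{(l)}$ have spectral norm $O_p(\varpi_n)$ uniformly. Integrating from $\theta_0$ to $\theta$ finishes the proof. $\hfill\Box$

\section*{Proof of Lemma \ref{la4}}

We write the proof for $\E_n$, since only constants change for $\E_{(l)}$. By homogeneity, assume $\|a\|_\tau\le1$, so that $|a|_1\le1/\tau$. Let $\varepsilon_i$ be independent random signs, independent of the data. We use two published inequalities.

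The first is symmetrization (van der Vaart and Wellner, 1996, Lemma 2.3.7). If every function $h$ in a class has variance at most $nx^2/8$, then
\[
\PP\Big\{\sup_h|(\E_n-\E)h|>x\Big\}\le4\PP\Big\{\sup_h\Big|\frac1n\sum_i\varepsilon_ih(X_i)\Big|>\frac x4\Big\}.
\]
The second is contraction (Ledoux and Talagrand, 1991, Theorem 4.12). If $\psi$ is $L$-Lipschitz with $\psi(0)=0$, and $y$ ranges over a bounded subset of $\R^n$, then
\[
\E_\varepsilon\sup_y\Big|\sum_i\varepsilon_i\psi(y_i)\Big|\le2L\,\E_\varepsilon\sup_y\Big|\sum_i\varepsilon_iy_i\Big|.
\]

Take $\psi(y)=\min(y^2,t_n^2)$ and $h_a=\psi\{a^\T g(\theta_0)\}$. Then $\mathrm{Var}(h_a)\le t_n^2=o(n)$, and $\psi$ is $2t_n$-Lipschitz. Contraction and the maximal inequality for sums of random signs give
\[
\E_\varepsilon\sup_a\Big|\frac1n\sum_i\varepsilon_ih_a(X_i)\Big|\le\frac{4t_n}{\tau}\Big\{\frac{2\log(2r)}n\max_j\E_ng_j^2(\theta_0)\Big\}^{1/2}=o_p(1).
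\]
By the conditional Markov inequality and symmetrization, $\sup_a|(\E_n-\E)h_a|=o_p(1)$. Condition \ref{c5} gives $\E h_a=\|a\|_V^2-o(1)$ uniformly. Since $\{a^\T g(\theta_0)\}^2\ge h_a$, the first assertion follows. For nonrandom $a$, the nonnegative variable $\E_n[\{a^\T g(\theta_0)\}^2-h_a]$ has mean $o(1)$. This proves the second assertion. $\hfill\Box$

\section*{Proof of Lemma \ref{la5}}

We use the random coding argument known as soft covering (Wyner, 1975). Draw the $\xi_m$ independently and uniformly from $\{-1,1\}^d$. By Hoeffding's inequality, a given pair differs in fewer than $d/4$ coordinates with probability at most $e^{-d/8}$. The separation property therefore fails with probability at most $2M^2e^{-d/8}\to0$.

Let $q_\pm$ be the densities of $N(\pm1/16,1)$, and put $\bar q=(q_++q_-)/2$. By the convexity of $x\mapsto1/x$,
\[
\int\frac{q_\pm^2}{\bar q}\le\frac12\Big(1+\int\frac{q_\pm^2}{q_\mp}\Big)=\frac{1+e^{1/64}}2\le e^{1/64}.
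\]
Each of the two mixtures is an average of $M$ independent random densities with mean $\bar q^{\otimes d}$. Its expected chi-square divergence from $\bar q^{\otimes d}$ is thus at most $e^{d/64}/M\to0$. By Markov's inequality, some realization has the separation property and makes both divergences tend to zero. Total variation distance is bounded by the square root of the chi-square divergence, so the lemma follows. $\hfill\Box$

\end{document}
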